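\documentclass{elsarticle}
\usepackage{amssymb, amsmath, latexsym, enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\newproof{pot}{Proof of Theorem \ref{main}}
\newproof{poq}{Proof of Corollary \ref{overQ}}
\newproof{pol}{Proof of Corollary \ref{LG}}
\newproof{poc}{Proof of Theorem \ref{complexity}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
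\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{frontmatter}

\title{A characterization of almost universal ternary quadratic polynomials over totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A totally positive definite quadratic polynomial is almost universal if it misses no totally positive integer of large norm. We characterize the almost universal ternary quadratic polynomials over every totally real number field, with no restriction on the conductor, by a finite and computable list of tests. Over $\Q$ we show that the global part of these tests is unavoidable: under randomized reductions, deciding almost universality is $\Pi_2^p$-complete, and it is NP-complete already in conductor 2.
\end{abstract}

\begin{keyword}
spinor exceptions \sep ternary quadratic forms \sep lattice cosets

\MSC[2020] 11E12 \sep 11E20 \sep 11Y16
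\end{keyword}

\end{frontmatter}

\section{Introduction}

By a theorem of Gauss, every natural number is a sum of three triangular numbers. More generally, one may ask which positive definite quadratic polynomials are {\em almost universal}, meaning that only finitely many natural numbers are missing from their values. The problem is most delicate in three variables, where spinor exceptions can produce infinitely many missing values that no congruence explains.

Weighted ternary sums of squares and triangular numbers were treated by Kane and Sun \cite{KS}, Chan and Oh \cite{CO}, and Chan and Haensch \cite{CH}. Haensch then characterized the almost universal ternary polynomials over $\Z$ of odd prime power conductor \cite{H14} and of conductor 2 \cite{H15}, under some additional arithmetic assumptions. In both cases the answer consists of local conditions and a single global one, which asks whether one specific number is represented. Later work includes sums of polygonal numbers \cite{HK,WW} and the decomposition of the theta series of a ternary lattice coset by Kane and Kim \cite{KK}. Over totally real fields, the representation of large square-free integers by ternary forms is treated in \cite{BH}. Here we allow every conductor and every totally real field, and we determine how hard the resulting global conditions are to check.

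Let $F$ be a totally real number field with ring of integers $\oo$ and absolute norm $\N$. Let $(V,Q)$ be a totally positive definite ternary quadratic space over $F$, with discriminant $d$ and bilinear form $B$, where $B(x,x)=Q(x)$. For an $\oo$-lattice $N$ on $V$, not necessarily free, and a vector $\nu\in V$, put
\[
H(x):=Q(x)+2B(\nu,x)\quad(x\in N),\qquad X:=\nu+N.
\]
Apart from a constant term, every ternary quadratic polynomial with totally positive definite quadratic part has this shape. The {\em conductor} is $\m:=\{a\in\oo:a\nu\in N\}$, and $\n=\n(X)$ is the fractional ideal generated by the values of $H$. With $\s$ and $\vv$ the scale and volume of $N$, we set
\[
\dd:=2\m\vv\s^{-3}\subseteq\oo,\qquad \Delta:=\N\dd .
\]
Let $\T$ be the set of totally positive elements of $Q(\nu)+\n$, and let $r(t,X)$ be the number of $x\in X$ with $Q(x)=t$. We call $H$ {\em almost universal} if $r(t,X)>0$ for all $t\in\T$ of sufficiently large norm. Over $\Q$ this is the usual notion for $H$ divided by the positive generator of $\n$; see also Remark \ref{basic}. We call $H$ {\em locally universal} if $Q(X_\p)=Q(\nu)+\n_\p$ at every finite prime $\p$.

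Say that $s\in F_\p^\times$ is {\em rigid} for a coset $Y_\p$ in $V_\p$ if $Y_\p$ represents $s$, and the Hilbert symbol satisfies
\[
\big(sQ(x+y),-sd\big)_\p=1
\]
for all $x,y\in Y_\p$ with $Q(x)=Q(y)=s$ and $Q(x+y)\neq0$. Lemma \ref{odd} puts this condition in closed form at non-dyadic primes. At dyadic primes it is a finite congruence computation.

For a finite id\`ele $\xi$ of $F$, the {\em dilate} $\xi X$ is the coset in $V$ with localizations $\xi_\p X_\p$. A {\em critical pair} $(t,Y)$ consists of a dilate $Y$ of $X$ and a totally positive $t\in F$ which is rigid for every $Y_\p$. In classical language, $t$ is a spinor exception of the genus of $Y$. The pairs $(t,Y)$ and $(a^2t,aY)$, $a\in F^\times$, are called equivalent. A critical pair is {\em reduced} if
\[
\ord_\p\big(t\,\n(Y)^{-1}\big)\leq
\begin{cases}
1&\text{ for }\p\nmid\m,\\
C\log_2\Delta&\text{ for }\p\mid\m.
\end{cases}
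\]
Here $C$ is an effectively computable constant, depending only on $F$, which is fixed in Section 3. Our main result is the following.

\begin{theorem}\label{main}
For every totally real $F$ and every $H$ as above, the following are equivalent:
\begin{enumerate}[(1)]
\item $H$ is almost universal;
\item $H$ is locally universal, and $Y$ represents $t$ for every critical pair $(t,Y)$;
\item $H$ is locally universal, and $Y$ represents $t$ for every reduced critical pair $(t,Y)$.
\end{enumerate}
If $H$ is locally universal, then the reduced critical pairs form finitely many equivalence classes, which can be listed effectively. Thus almost universality is decidable. Moreover, for locally universal $H$,
\begin{equation}\label{liminf}
\liminf_{t\in\T,\ \N t\to\infty}r(t,X)=\min\{r(t,Y):(t,Y)\text{ is critical}\},
\end{equation}
where the minimum of the empty set is $\infty$.
\end{theorem}

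Over the rational numbers the tests take a concrete form.

\begin{corollary}\label{overQ}
Let $F=\Q$, and let $H$ be locally universal of conductor $m$, scaled so that $\n_p=\Z_p$ for $p\nmid m$. Let $P$ be the product of the primes $p\nmid m$ with $\ord_pd$ odd. Then $H$ is almost universal if and only if, for every $u$ modulo $m$ prime to $m$ and every
\[
t=P\prod_{p\mid m}p^{k_p}\in u^2Q(\nu)+\n\quad\text{with }k_p\in\Z,\ k_p\leq\ord_p\n+C\log_2\Delta,
\]
one of the following holds:
\begin{enumerate}[(1)]
\item $t$ is not rigid for $u\nu+N_p$ at some $p\mid\Delta$; or,
\item $u\nu+N$ represents $t$.
\end{enumerate}
\end{corollary}

In the setting of \cite{H15} one has $m=2$, $\n=2^\alpha\Z$ and $\beta:=\ord_2Q(\nu)<\alpha$. The only candidate is then $u=1$, $t=2^\beta P$, and its representation is condition (4) of \cite[Theorem 1]{H15}. In general the other dilates matter. For instance, $6(x^2+y^2+z^2)+x$ comes from the coset $(1,0,0)+12\Z^3$ for the sum of three squares. It is locally universal, and this coset represents $P=1$. But $(1,(5,0,0)+12\Z^3)$ is a critical pair which fails the test, so the polynomial is not almost universal.

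The theorem also tells us when local conditions suffice. For an analogue of the next statement for indefinite forms, see Xu and Zhang \cite{XZ}.

\begin{corollary}\label{LG}
For a finite set $S$ of finite primes of $F$, the following are equivalent:
\begin{enumerate}[(1)]
\item every locally universal $H$ with conductor supported in $S$ is almost universal;
\item no totally imaginary quadratic extension of $F$ is unramified at all finite primes outside $S$.
\end{enumerate}
\end{corollary}

One might hope to replace the global tests, including the one in \cite{H15}, by conditions that are as easy to check as the local ones. Our second theorem rules this out under standard assumptions of complexity theory. The input is the list of coefficients of $H$ in binary. Recall that $\Pi_2^p$ is the class of problems of the form ``for all $y$ there is a $z$ such that $R$ holds'', where $y,z$ have polynomial length and $R$ can be checked in polynomial time. Hardness refers to many-one reductions which use random bits, never err, and run in expected polynomial time.

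\begin{theorem}\label{complexity}
Let $F=\Q$.
\begin{enumerate}[(1)]
\item Deciding whether $H$ is almost universal is $\Pi_2^p$-complete.
\item Fix the conductor $m$. If every prime divisor of $m$ is congruent to $1$ modulo $4$, then $H$ is almost universal if and only if it is locally universal. For every other $m$, deciding whether $H$ is almost universal is NP-complete.
\end{enumerate}
The hardness statements hold even for locally universal $H$ given together with the prime factorization of $\Delta$.
\end{theorem}

Thus a criterion in conductor 2 that could be evaluated in polynomial time from the factored discriminant would give $\mathrm{NP}=\mathrm{ZPP}$. For general conductor, polynomially many representation tests of polynomial size cannot suffice unless the polynomial hierarchy collapses.

The signs used below come from the theory of spinor exceptions \cite{SP80}, interpreted as a Brauer--Manin obstruction in \cite{CTX}. Multiplying an exception by the square of an auxiliary prime is an idea of Schulze-Pillot \cite{SP00}, used also in \cite{CO,H14,H15}. In place of the theorem of Duke and Schulze-Pillot \cite{DSP} we use the adelic form of Duke's theorem in \cite{ELMV}. This is ineffective, so we do not bound the largest value missed by an almost universal polynomial. The tests do not depend on that bound. Section 2 contains the lemmas, and the two theorems are proved in Sections 3 and 4.

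\section{Preliminaries}

Our terminology for quadratic spaces and lattices is that of \cite{OM}. We write $\theta$ for the spinor norm and $\tau_w$ for the symmetry in $w$. The letters $\p,\q$ denote finite primes. At a given $\p$, we let $\varpi$ be a prime element, normalize $|\varpi|=1/\N\p$, and let $\|\cdot\|$ be the maximum norm in a basis of $N_\p$. A prime is {\em bad} if it divides $\dd$, and {\em good} otherwise. Rigidity is unchanged when $Q$ and $s$ are multiplied by the same scalar, so we may scale freely in local arguments.

\begin{remark}\label{basic}
We have $2\s\subseteq\n\subseteq\m^{-1}\s$. If $\p\nmid\m$, then $X_\p=N_\p$, and local universality at $\p$ means $Q(N_\p)=\n_\p$. This is automatic at a good prime, where $N_\p$ is, after scaling, given by the form $x_1x_2+bx_3^2$ with $b$ a unit. A dilate of $X$ has the same $\m$ and $\dd$ as $X$, and is locally universal if $X$ is. Also $\n(\xi X)=\xi^2\n$, and $\xi X=X$ when $\xi$ is a unit id\`ele congruent to $1$ modulo $\m$.

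If $\nu\neq0$, then $H$ is almost universal exactly when it misses only finitely many totally positive $n\in\n$. Indeed, only finitely many such $n$ have $\N(Q(\nu)+n)$ below a given bound. Conversely, missed elements of $\T$ with norms tending to infinity can be multiplied by squares of units congruent to $1$ modulo $\m$ so that all their conjugates tend to infinity.
\end{remark}

Fix $\p$ and $s\in F_\p^\times$, and let $\chi:=(\,\cdot\,,-sd)_\p$. If $x,y\in V_\p$ and $Q(x)=Q(y)=s$, then by Witt's theorem $y=\sigma x$ for some rotation $\sigma$. Put
\[
\eps_\p(x,y):=\chi(\theta(\sigma)).
\]
This is well defined, because the spinor norms of rotations of the plane $x^\perp$ are norms from $F_\p(\sqrt{-sd})$. Clearly $\eps_\p(x,y)\eps_\p(y,z)=\eps_\p(x,z)$ and $\eps_\p(ax,ay)=\eps_\p(x,y)$. Rotations of $V$ have totally positive spinor norm, so Hilbert reciprocity gives
\begin{equation}\label{product}
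\prod_\p\eps_\p(x,y)=1\qquad\text{for }x,y\in V\text{ with }Q(x)=Q(y)\neq0 .
\end{equation}

\begin{lemma}\label{sign}
Let $x,y\in V_\p$ with $Q(x)=Q(y)=s$.
\begin{enumerate}[(1)]
\item If $Q(x+y)\neq0$, then $\eps_\p(x,y)=\chi(sQ(x+y))$. In particular, $\eps_\p(x,y)=1$ if $|Q(x-y)|<|16s|$.
\item We have $\eps_\p(x,-x)=\chi(sQ(w))$ for every anisotropic $w\perp x$. This equals $\chi(-1)$ if $V_\p$ is isotropic, and $-\chi(-1)$ otherwise.
\item If $\chi\neq1$ and $e$ is an isotropic vector, then $\eps_\p(x,y)=\chi(B(x,e)B(y,e))$.
\item If $X_\p$ represents $s$, then $s$ is rigid for $X_\p$ if and only if $\eps_\p=1$ on all pairs of representations of $s$ by $X_\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $\sigma=\tau_y\tau_{x+y}$, the identity $Q(x+y)+Q(x-y)=4s$, and the Local Square Theorem. For (2), use $\sigma=\tau_x\tau_w$. The space $V_\p$ is isotropic exactly when $x^\perp$ represents $-s$, that is, when $\chi(-sQ(w))=1$.

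Part (4) is clear if $\chi=1$, so suppose from now on that $\chi\neq1$. Then $x^\perp$ and $y^\perp$ are anisotropic, so $a:=B(x,e)/B(y,e)$ is defined and nonzero. By Witt's theorem some rotation sends $x$ to $y$ and $e$ to $ae$. It is the product of an Eichler transformation and a rotation of a hyperbolic plane with eigenvalues $a^{\pm1}$, so its spinor norm is $a$. This proves (3). Finally, $Q(x+y)=0$ implies $x+y\perp x$, and hence $y=-x$. Since $X_\p$ is open, in that case we can compare both $x$ and $y$ with a third representation. So (4) follows from (1).
\end{proof}

\begin{lemma}\label{lattice}
Let $\p\nmid\m$, and scale so that $\n_\p=\oo_\p$.
\begin{enumerate}[(1)]
\item If $Q(N_\p)=\oo_\p$, then $V_\p$ is isotropic and $\theta(O^+(N_\p))\supseteq\oo_\p^\times$. In this case $\chi$ is unramified whenever $s$ is rigid.
\item Let $N_\p$ be given by $x_1x_2+bx_3^2$, where $b\in\oo_\p$, and $b\in\p$ if $\p$ is dyadic. Then every unit $s$ for which $\chi$ is unramified is rigid.
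\item If $\p$ is good, and $x\in N_\p$ and $y\in\varpi^{-1}N_\p\setminus N_\p$ represent the same unit $s$, then $\eps_\p(x,y)=\chi(\varpi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An anisotropic ternary space does not represent $-d$. Also $\tau_w\in O(N_\p)$ whenever $w\in N_\p$ and $Q(w)$ is a unit. This gives (1).

In (2) and (3) we may assume that $\chi\neq1$, so that $sb$ is not a square. By Lemma \ref{sign}(3), $\eps_\p(x,y)=\chi(x_1y_1)$. For $x_3\in\oo_\p$ the element $x_1x_2=s-bx_3^2$ is a unit, which proves (2). In (3), if $y_3\in\oo_\p$, then $y_1y_2$ is a unit and $\ord_\p y_1=\pm1$. Otherwise $\ord_\p(y_1y_2)=-2$ and $\ord_\p y_1=-1$.
\end{proof}

The next lemma makes rigidity explicit at all non-dyadic primes. A represented $s$ with $-sd$ a square is always rigid, so we exclude that case.

\begin{lemma}\label{odd}
Let $H$ be locally universal, let $\p$ be non-dyadic, and scale so that $\n_\p=\oo_\p$. Let $s\in Q(X_\p)$, with $-sd$ not a square.
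\begin{enumerate}[(1)]
\item If $B(x,N_\p)=\oo_\p$ for all $x\in X_\p$, then $s$ is rigid.
\item Otherwise, choose $x_0\in X_\p$ with $B(x_0,N_\p)\subseteq\p$. Then $s$ is rigid if and only if $\ord_\p(sd)$ is even and at least one of $s$, $Q(x_0)$ lies outside $\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $B(X_\p,N_\p)$ and $B(N_\p,N_\p)$ lie in $\oo_\p$. Let $x\neq y$ be representations of $s$ by $X_\p$, and put $w:=y-x$. Then $2B(x,w)=-Q(w)\neq0$ and $y=\tau_wx$. Suppose that some $v\in V_\p$ satisfies
\begin{equation}\label{vcond}
2B(x,v)=1,\qquad B(v,N_\p)\subseteq\p,\qquad Q(w)Q(v)\in\p .
\end{equation}
Then $w':=w+Q(w)v$ is orthogonal to $x$, and $Q(w')\in Q(w)(1+\p)$. Since $y=\tau_w\tau_{w'}x$, we get $\eps_\p(x,y)=1$.

In case (1), the linear form $B(x,\cdot)$ on $N_\p/\p N_\p$ is not of the form $B(z,\cdot)$ with $z\in N_\p$. It is therefore nonzero on the radical, and \eqref{vcond} has a solution $v\in N_\p$.

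In case (2), $Q(x_0+z)\equiv Q(x_0)+Q(z)\pmod\p$ for $z\in N_\p$. By local universality $N_\p$ represents all units, and the corresponding symmetries preserve $X_\p$. So rigidity forces $\ord_\p(sd)$ to be even, which we now assume. If $s\notin\oo_\p$, then $s$ is rigid by Lemma \ref{sign}(1). Otherwise $Q(X_\p)=\oo_\p$, so $V_\p$ is isotropic and $\eps_\p(x,-x)=1$. Hence $\eps_\p(x,y)=\chi(sQ(x\pm y))$ for either sign giving a nonzero value. If $s$ is a unit, then so is one of $Q(x\pm y)$, and $s$ is rigid.

Now let $s\in\p$. Since $N_\p$ represents all units, $N_\p=J\perp\oo_\p g$ with $J$ binary unimodular. Put $b:=Q(g)$. We may take $x_0=z_0g$ with $bz_0\in\p$. If $Q(x_0)=bz_0^2$ is a unit, then $d$ and $s$ have even order. Thus $\eps_\p(x,y)=1$ when $Q(w)$ is a unit. When $Q(w)\in\p$, the vector $v=x_0/(2B(x,x_0))$ satisfies \eqref{vcond}. So $s$ is rigid.

Finally, let $Q(x_0)\in\p$. We may then assume that $J$ is hyperbolic. Indeed, if $b$ is a unit, then $X_\p=N_\p$ is unimodular and we may choose a new splitting with $z_0=0$. If $b\in\p$ and $J$ were anisotropic, all prime elements represented by $X_\p$ would lie in the square class of $b$. With $c:=s-bz_0^2\in\p$, the representations $(1,c,z_0)$ and $(\varpi,c/\varpi,z_0)$ have sign $\chi(\varpi)=-1$ by Lemma \ref{sign}(3).
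\end{proof}

At a prime dividing the conductor we cannot multiply vectors of $X_\p$ by $\varpi$. The following lemma is a substitute.

\begin{lemma}\label{cone}
Let $\p\mid\m$, scale so that $\s_\p=\oo_\p$, and let $0<|s|\leq\Delta^{-2}$ and $0\neq a\in\oo_\p$.
\begin{enumerate}[(1)]
\item Suppose that $y\in X_\p$ and $Q(y)=s$. Then $X_\p$ represents every $s'$ with $|s'|\leq\Delta^{-2}$. Moreover, there is a rotation $h$ with eigenvalues $a,a^{-1},1$ and spinor norm $a$, such that $ahy\in X_\p$ and $ah$ has operator norm at most $\Delta^3$.
\item If $a^2s$ is rigid for $X_\p$, then so is $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D:=|2\vv|^{-1}$. Every $y\in X_\p$ has $\|y\|=|\m|^{-1}>1$, so $D\|y\|\leq\Delta$. Using the dual lattice, choose $w$ with $2B(y,w)=1$ and $\|w\|\leq D$. Then $|sQ(w)|<1$, so Hensel's lemma gives a unit $\lambda$ with $1+\lambda+sQ(w)\lambda^2=0$. The vectors
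\[
f:=\frac{w+\lambda Q(w)y}{1+2\lambda sQ(w)},\qquad e:=y-sf
\]
are isotropic, with $2B(e,f)=1$ and $\|f\|\leq\Delta^2$. For $|s'|\leq\Delta^{-2}$, the vector $e+s'f=y+(s'-s)f$ lies in $X_\p$ and represents $s'$. In particular $\|e\|\leq\Delta$. Define
\[
hv:=v+2(a^{-1}-1)B(v,f)e+2(a-1)B(v,e)f.
\]
Then $he=a^{-1}e$ and $hf=af$, so $ahy=e+a^2sf\in X_\p$. The formula gives the bound on $ah$, and (1) follows.

If $a^2s$ is rigid, then $s$ is represented by (1). For two representations $y,y'$ of $s$, with associated rotations $h,h'$, we have $\eps_\p(y,y')=\chi(a)^2\eps_\p(ahy,ah'y')=1$.
\end{proof}

\begin{remark}\label{finite}
All of our local conditions are finite computations. If $x\in X$ and $Q(x)/s\in1+4\p^k\m_\p$ with $k\geq1$, then $Q(x)=c^2s$ with $c\in1+2\p^k\m_\p$, and $x/c\in X_\p$ represents $s$. For two representations $x,y$ of $s$, one of $Q(x\pm y)$ has absolute value at least $|4s|$, and its square class determines $\eps_\p(x,y)$ by Lemma \ref{sign}. Thus representations and their signs are detected modulo $\p^kN$, with $k$ bounded linearly in $|\ord_\p(s\n^{-1})|$ and $\log\Delta$.

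Local universality need only be tested at bad primes, on one $s$ from each class modulo squares of units congruent to $1$ modulo $\m_\p$. It is enough to take $|\ord_\p(s\n^{-1})|=O(\log\Delta)$. The values of larger order then follow by homogeneity if $\p\nmid\m$, and from Lemma \ref{cone}(1) if $\p\mid\m$.
\end{remark}

We now turn to two global lemmas. Let $\A$ and $\A_f$ be the ad\`eles and finite ad\`eles of $F$. The group $G:=O^+(V)$ is the projective unit group of the even Clifford algebra of $V$, a totally definite quaternion algebra. Let $K\subseteq G(\A_f)$ be the stabilizer of $\prod_\p X_\p$. Let $G^+$ be the kernel of $\theta$ on $G(\A)$. It is the image of the adelic spin group, and it contains $G(F_\infty)$.

For $0\neq x\in V$ with stabilizer $T$, and $g\in G(\A)$, let $\mu_{x,g}$ be the image in $G(F)\backslash G(\A)$ of the Haar probability measure of $T(F)\backslash T(\A)$ under $\sigma\mapsto\sigma g$. Its discriminant, in the sense of \cite[\S4]{ELMV}, is a height of the Lie algebra of $g^{-1}Tg$. Since the adjoint representation of $G$ is $V$, this discriminant lies between two constant multiples of $\N Q(x)\prod_\p\|g_\p^{-1}x\|^2$. Duke's theorem, in the form \cite[Theorem 4.6]{ELMV}, states that {\em every weak$^*$ limit of such measures with discriminants tending to infinity is a $G^+$-invariant probability measure.}

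\begin{lemma}\label{duke}
Let $x\in V$ with $Q(x)=t\neq0$, and let $y_\p\in X_\p$ satisfy $Q(y_\p)=t$ for all $\p$. Suppose that $\prod_\p\eps_\p(x,y_\p)=1$. Given $k$, if $\N t\prod_\p\|y_\p\|^2$ is sufficiently large in terms of $X$ and $k$, then $r(t,X)\geq k$.
\end{lemma}

\begin{proof}
Choose $g\in G(\A)$ with $g_\p y_\p=x$ for all $\p$. This is possible because, for almost all $\p$, the group $O^+(N_\p)$ is transitive on the representations of $t$. At each real place $v$, arrange that $g_v^{-1}x$ lies on a line $L_v$ fixed in advance.

The group $A:=G(F)KG^+$ is open and normal of finite index in $G(\A)$. By our hypothesis on the signs and class field theory, $\theta(g)$ is the product of some $b\in F^\times$ and the norm of an id\`ele of $F(\sqrt{-td})$. This field is totally imaginary, so $b$ is totally positive, and $b\in\theta(G(F))$ by \cite[101:8]{OM}. The norm lies in $\theta(T(\A))$. Hence $T(\A)g$ meets $A$, and therefore
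\[
\mu_{x,g}(G(F)\backslash A)\geq[G(\A):A]^{-1}.
\]

If the lemma were false, there would be a sequence of counterexamples with discriminants tending to infinity, whose measures converge to a $G^+$-invariant measure $\mu$. The compact open set $G(F)\backslash A$ has positive $\mu$-measure. For any nonempty open $\Omega\subseteq G(F_\infty)$, it is covered by finitely many $G^+$-translates of $G(F)\backslash G(F)\Omega K$. So this open set has positive $\mu$-measure too. Far enough along the sequence we therefore have $\sigma g=\gamma\omega\kappa$ with $\sigma\in T(\A)$, $\gamma\in G(F)$, $\omega\in\Omega$ and $\kappa\in K$. The vector $\gamma^{-1}x=\omega\kappa g^{-1}x$ then lies in $X$, and on the line $\omega_vL_v$. Taking $k$ sets $\Omega$ which move $L_v$ into disjoint sets of lines, we obtain $k$ representations of $t$, a contradiction.
\end{proof}

The second lemma is a form of the equidistribution of Hecke points, proved by the method of \cite{COU}. We need it with polynomial dependence on $\Delta$.

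\begin{lemma}\label{hecke}
There is an effectively computable $C_0>0$, depending only on $F$, with the following property. Let $\p\mid\m$ with $V_\p$ isotropic, and let $W$ be the group of $\kappa\in K$ for which $\kappa_\p-1$ has operator norm at most $\Delta^{-4}$. If $h\in G(F_\p)$ has eigenvalues $a,a^{-1},1$, where $a\in F_\p^{\times2}$ and $|a|\leq\Delta^{-C_0}$, then $WhW$ meets $G(F)$.
\end{lemma}

\begin{proof}
The even Clifford order $R_0:=\oo+\s^{-1}NN$ has reduced discriminant $4\vv\s^{-3}$ \cite[Chapter 22]{V}. Hence $\dd^2R\subseteq R_0$ for a maximal order $R\supseteq R_0$, and every ramified prime of the quaternion algebra divides $\dd$. A local unit of $R_0$ congruent to $1$ modulo an ideal $\mathfrak a$ preserves the localization of $N$ and acts trivially on it modulo $\mathfrak a$. Therefore $W$ contains the image $W'$ of the principal congruence subgroup of $\widehat R^\times$ of level $\dd^3\p^j$, where $j$ is chosen with $\Delta^4\leq\N\p^j\leq\Delta^5$. This subgroup has index at most $\Delta^{32}$.

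Give $Z:=G(F)\backslash G(\A_f)$ its invariant probability measure. By Eichler's formula \cite[Chapter 26]{V}, the mass of $R$ is a constant depending on $F$ times $\prod(\N\q-1)$, taken over the ramified primes. The order of $R^\times/\oo^\times$ is bounded in terms of $F$. So the image of $\widehat R^\times$ in $Z$ has measure at least $c\Delta^{-1}$, with $c=c(F)>0$ effective. Consequently the image of $W'$ has measure $\mu\geq c\Delta^{-33}$. Let $\phi$ be the characteristic function of this image.

The one-dimensional constituents of $L^2(Z)$ factor through $\theta$, so $h$ acts trivially on them. They contribute at least $\mu^2$ to $\langle h\phi,\phi\rangle$. By the Jacquet--Langlands correspondence, the other constituents come from Hilbert cusp forms of parallel weight 2. These are tempered at every finite prime \cite[Theorem 1]{Bl}. For a vector $\psi$ in a tempered representation, \cite{CHH} gives
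\[
|\langle h\psi,\psi\rangle|\leq\dim\langle R_\p^\times\psi\rangle\,\Xi(h)\,\langle\psi,\psi\rangle,
\]
where $\Xi$ is the Harish-Chandra function. If $h$ moves the vertex $R_\p$ of the Bruhat--Tits tree by a distance $n$, then $n\geq\ord_\p a$ and $\Xi(h)\leq(n+1)\N\p^{-n/2}\leq3|a|^{1/4}$. Hence
\[
\langle h\phi,\phi\rangle\geq\mu^2-3\Delta^{32}|a|^{1/4}\mu .
\]
Since $\Delta\geq2$, this is positive for a suitable $C_0$. Positivity means that $W'hW'$ meets $G(F)$.
\end{proof}

\section{Proof of Main Theorem}

\begin{pot}
The elements of $\T$ of large norm are dense in $Q(\nu)+\n_\p$, and $Q(X_\p)$ is compact. So an almost universal $H$ is locally universal, and we assume local universality from now on. We first prove \eqref{liminf}, which contains the equivalence of (1) and (2).

Let $(t,Y)$ be a critical pair, with $Y=\xi X$. By the Hasse--Minkowski theorem there is an $x_0\in V$ with $Q(x_0)=t$. By rigidity, the sign
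\[
\eta:=\prod_\p\eps_\p(x_0,y_\p)
\]
is independent of the choice of representations $y_\p\in Y_\p$ of $t$. Let $\omega$ be the quadratic id\`ele class character attached to $F(\sqrt{-td})$. Since this field is totally imaginary, there is a $z\in F_\infty^\times$ with $\omega(z\xi)=-\eta$. Let $U$ be the group of finite unit id\`eles in $\ker\omega$ which are congruent to $1$ modulo $\m$, and let $F_\infty^+$ be the identity component of $F_\infty^\times$.

By Dirichlet's theorem for ray classes, there are infinitely many $\q$ whose prime element $\varpi_\q$, viewed as an id\`ele, lies in $az\xi UF_\infty^+$ for some $a\in F^\times$. We may assume that $\q$ is good and that $t$ generates $\n(Y)_\q$. Then
\[
\omega(\varpi_\q)=-\eta\qquad\text{and}\qquad a^{-1}X=\varpi_\q^{-1}Y\supseteq Y.
\]
In particular $a^2t$ is locally represented by $X$, so $a^2t\in\T$, and its norm tends to infinity with $\N\q$. If some $x\in\varpi_\q^{-1}Y\setminus Y$ represented $t$, Lemma \ref{lattice}(3) would give
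\[
\prod_\p\eps_\p(x_0,x)=\eta\,\omega(\varpi_\q)=-1,
\]
contrary to \eqref{product}. Hence $r(a^2t,X)=r(t,Y)$. So the left side of \eqref{liminf} is at most the right side.

For the opposite inequality, let $t\in\T$. Call $\p$ {\em free} if either $\p$ is bad and $t$ is not rigid for $X_\p$, or $\p$ is good and $\ord_\p(t\n^{-1})$ is odd. Suppose that no prime is free. Put $\xi_\p=1$ at bad primes, and at good primes choose $\xi_\p\in\oo_\p$ so that $t$ generates $\xi_\p^2\n_\p$. By Lemma \ref{lattice}(2), the pair $(t,\xi X)$ is critical. As $\xi X\subseteq X$, we have $r(t,X)\geq r(t,\xi X)$.

It remains to show that $r(t,X)\to\infty$ along those $t$ which have a free prime. We claim that there are constants $c_\p>0$, independent of $t$ and equal to $1$ at good primes, such that $t$ has a representation $y\in X_\p$ with $\|y\|\geq c_\p$. We claim also that, if $\p$ is free, there are two such representations with $\eps_\p=-1$.

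At a good prime, take a primitive representation in a hyperbolic plane of $N_\p$. If $\p$ is free, then $\chi$ is ramified, and Lemma \ref{lattice}(1) supplies the second representation. If $\p\mid\m$, all vectors of $X_\p$ have $\|y\|>1$, and the claims are clear. If $\p$ is bad and $\p\nmid\m$, fix isotropic vectors $e\in N_\p$ and $f\in V_\p$ with $2B(e,f)=1$. When $|t|$ is small enough, the vectors $ae+a^{-1}tf$ with $\ord_\p a\in\{0,1\}$ lie in $N_\p$ and have norm at least $\|\varpi e\|$. By Lemma \ref{sign}(3) they give both signs if $\chi\neq1$. For the other $t$, the absolute value $|t|$ is bounded below, and hence so is $\|y\|$ for every representation $y$. This proves the claims.

If $t$ has a free prime, we can therefore choose the $y_\p$ so that the sign condition of Lemma \ref{duke} holds and $\N t\prod_\p\|y_\p\|^2\geq\N t\prod_\p c_\p^2$. That lemma completes the proof of \eqref{liminf}.

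Clearly (2) implies (3). For the converse, take $C:=2C_0+7$. Let $(t,Y)$ be a critical pair which violates the condition for being reduced at $\p$. We will change $Y$ only at $\p$, obtaining a critical pair $(t,Y')$ which satisfies that condition at $\p$, and such that $Y$ represents $t$ if $Y'$ does. Induction on the number of violations then gives (2).

If $\p\nmid\m$, put $Y'_\p=\varpi^jY_\p$, with $j$ chosen so that $\ord_\p(t\,\n(Y')^{-1})\in\{0,1\}$. Then $Y'\subseteq Y$, and $Y'_\p$ represents $t$ by local universality. So $Y'$ has the required properties.

If $\p\mid\m$, we apply Lemmas \ref{cone} and \ref{hecke} to $Y$ in place of $X$. Scale at $\p$ so that the lattice underlying $Y_\p$ has scale $\oo_\p$. Then $|\n(Y)|\leq\Delta$, so $|t|\leq\Delta^{1-C}$. Let $a=\varpi^{2j}$, with $j$ maximal such that $s:=t/a^2$ satisfies $|s|\leq\Delta^{-2}$. Since $\N\p\leq\Delta$, we have $|s|>\Delta^{-6}$, and thus $|a|\leq\Delta^{-C_0}$. Put $Y'_\p=aY_\p$. The pair $(t,Y')$ is critical by Lemma \ref{cone}(2), and $\ord_\p(t\,\n(Y')^{-1})\leq7\log_2\Delta$.

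Suppose that $x\in Y'$ represents $t$. Then $y:=x/a\in Y_\p$ represents $s$. Let $h$ be the rotation given by Lemma \ref{cone}(1). By Lemma \ref{hecke} there is a $\gamma=\kappa h\kappa'\in G(F)$ with $\kappa,\kappa'\in W$. Certainly $\gamma x\in Y_\q$ for $\q\neq\p$. At $\p$ we have
\[
h\kappa'_\p x=ahy+ah(\kappa'_\p-1)y.
\]
The first term lies in $Y_\p$, and the second has norm at most $\Delta^3\Delta^{-4}\Delta=1$. Hence $\gamma x\in Y$, and $Y$ represents $t$.

Finally, for a critical pair $(t,\xi X)$, the field $F(\sqrt{-td})$ is unramified at all $\p\nmid\m$, by Lemma \ref{lattice}(1). So $t$ lies in a finite, computable set of square classes, and up to equivalence we may fix one $t$ in each. If the pair is reduced, then $\ord_\p\xi_\p$ is determined for $\p\nmid\m$. For $\p\mid\m$ it is bounded below by reducedness, and above because $t\in\xi_\p^2Q(X_\p)$. By Remark \ref{basic} this leaves a finite, computable list of dilates. For each of them, rigidity holds at the good primes by Lemma \ref{lattice}(2), and can be decided at the bad primes by Remark \ref{finite}. Since $V$ is totally definite, a finite search decides whether a given coset represents $t$.
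\end{pot}

\begin{poq}
Over $\Q$, every pair is equivalent to one in which $\xi$ is a unit id\`ele. Then $\xi X=u\nu+N$ for some $u$ prime to $m$, and this coset represents $t$ at all finite primes exactly when $t\in u^2Q(\nu)+\n$. If the pair is critical and reduced, then for $p\nmid m$ we have $\ord_pt\in\{0,1\}$ and $\ord_p(td)$ is even. So $t$ has the stated form. Conversely, every $t$ of that form is rigid at all good primes. Now apply Theorem \ref{main}.
\end{poq}

\begin{pol}
If (2) holds, then by Lemma \ref{lattice}(1) there are no critical pairs, and (1) follows. Suppose instead that $F(\sqrt{-D})$ is unramified outside $S$, with $D$ totally positive. Let $V=F^3$ with $Q=x_1^2+x_2^2+Dx_3^2$, and let $x_0=(1,0,0)$.

For $\p\notin S$ the space $V_\p$ is isotropic, since $-1$ is a local norm. There we choose a lattice $X_\p$ as in Lemma \ref{lattice}(2), equal to $\oo_\p^3$ for almost all $\p$. For $\p\in S$ put $X_\p=x_0+\p^k\oo_\p^3$ with $k$ large. Then $Q(X_\p)=1+2\p^k$, and $1$ is rigid by Lemma \ref{sign}(1). The resulting coset $X$ is locally universal, and $(1,X)$ is critical.

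Rotating $X_\q$ at one inert prime $\q\notin S$ by an element of spinor norm $\varpi_\q$ reverses the sign $\eta$ of this pair. We may therefore assume that $\eta=-1$. By \eqref{product}, $X$ does not represent $1$, so it is not almost universal by Theorem \ref{main}.
\end{pol}

\section{Proof of Theorem \ref{complexity}}

We will encode subset sum problems in the tests of Corollary \ref{overQ}. Reductions from subset sums to quadratic diophantine problems go back to Manders and Adleman \cite{MA}. Storing the weights in randomly chosen primes is familiar from the folklore proof that finding a divisor in a given interval is NP-hard.

Let $m$ have the prime divisors $p_0,\dots,p_l$, where $p_0=2$ if $m$ is even, and $p_0\equiv3\pmod4$ otherwise. Put $\delta=\sqrt{-1}$ in the first case and $\delta=\sqrt{-p_0}$ in the second. The field $E=\Q(\delta)$ is ramified only at $p_0$; let $\OO$ be its ring of integers. Given nonnegative integers $a_1,\dots,a_l,b_1,\dots,b_n,c$, consider the statement
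\begin{equation}\label{SS}
\text{for every }\sigma\in\{0,1\}^l\text{ there is a }v\in\{0,1\}^n\text{ with }a\cdot\sigma+b\cdot v=c.
\end{equation}
Let $k$ be least with $p_0^k>l+n+c+\sum a_j+\sum b_i$. Put $M:=m^4p_0^k$, and let $M_j$ be the $p_j$-part of $M$. Put $\rho:=1+p_0^2\delta$ and $\zeta:=\bar\rho/\rho$. Suppose that $\lambda_1,\dots,\lambda_l,\pi_1,\dots,\pi_n\in1+2\OO$ have distinct prime numbers as their norms, and satisfy
\begin{equation}\label{cong}
\begin{aligned}
\lambda_j&\equiv\rho^{a_j}\ (\mathrm{mod}\ M_0),&\lambda_j&\equiv1\ (\mathrm{mod}\ M/(M_0M_j)),&\lambda_j&\equiv\delta\ (\mathrm{mod}\ M_j),\\
\pi_i&\equiv\rho^{b_i}\ (\mathrm{mod}\ M_0),&\pi_i&\equiv1\ (\mathrm{mod}\ M/M_0).
\end{aligned}
\end{equation}
Let $\alpha_0:=\prod\lambda_j\prod\pi_i$ and $P:=\alpha_0\bar\alpha_0$. Choose $\alpha\in1+2\OO$ congruent to $\alpha_0\zeta^c$ modulo $M_0$ and to $\alpha_0$ modulo $M/M_0$. Then $\alpha\bar\alpha\equiv P\pmod M$. On $V=E\perp\Q$ define
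\[
Q(\gamma,z):=\gamma\bar\gamma+Pz^2,\qquad\nu:=(\alpha,0),\qquad N:=(\Z m\alpha+M\OO)\perp M\Z .
\]
When $p_0\equiv3\pmod8$, replace $N$ by its sublattice of vectors $(x+y\frac{1+\delta}2,z)$ with $y\equiv z\pmod 2$.

\begin{lemma}\label{encode}
The resulting polynomial $H$ is locally universal and has conductor $m$. If $m\not\equiv2\pmod4$, or if all $a_j$ vanish, then $H$ is almost universal if and only if \eqref{SS} holds.
\end{lemma}

\begin{proof}
The conductor is $m$ because $\alpha$ is invertible modulo $M$ and $m\mid M$. Note that $\Q(\sqrt{-Pd})=E$.

Let $p\nmid m$. If $p$ splits in $E$, then $N_p$ is given by $x_1x_2+Px_3^2$, and $\chi=1$ for $s=P$. If $p$ is odd and inert, then $p\nmid P$ and $N_p$ is unimodular. If $p=2$ is inert, then $p_0\equiv3\pmod 8$. The vectors $(1,0)$ and $(\frac{1+\delta}2,1)$ then span a sublattice of $N_2$ with form $x^2+xy+ey^2$, $e$ even, which is equivalent to $x_1x_2$. It splits $N_2$, and comparing discriminants shows that $N_2$ is given by $x_1x_2+bx_3^2$ with $b\in4\Z_2^\times$. In every case $Q(N_p)=\Z_p$ and, using Lemma \ref{lattice}(2) at the inert primes, $P$ is rigid.

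Let $p\mid m$. Put $m'=m$ if $m$ is odd, and $m'=\lcm(2m,8)$ otherwise, so that $(1+m\Z_p)^2=1+m'\Z_p$ and $m'\mid M$. The set $Q(X_p)$ lies in $P+m'\Z_p$ and is stable under multiplication by $(1+m\Z_p)^2$. It is therefore equal to $P+m'\Z_p$. Hence $H$ is locally universal and $\n=m'\Z$.

The tests in Corollary \ref{overQ} are thus given by $t=P$ and $u^2\equiv1\pmod{m'}$. All of them are critical. Indeed, let $p\mid m$, and let $x,y$ be representations of $P$ by $u\nu+N_p$. They are congruent modulo $M$ to multiples $g\nu$ and $g'\nu$ with $g^2\equiv g'^2\equiv1\pmod{M\Z_p}$. Hence $|Q(x\mp y)|\leq|M^2/4|<|16|$ for one choice of sign, and $\eps_p(x,\pm y)=1$. Also $\eps_p(y,-y)=1$, as we see by applying Lemma \ref{sign}(2) to the orthogonal vectors $(\alpha_0,0)$ and $(0,1)$.

Since $u$ and $-u$ give equivalent pairs, the tests are indexed by $\sigma\in\{0,1\}^l$. Here $u\equiv1$ modulo the $p_0$-part of $m$, and $u\equiv(-1)^{\sigma_j}$ modulo its $p_j$-part. A representation $(\gamma,z)$ of $P$ has $z=0$, since $M\mid z$. By unique factorization of ideals,
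\[
\gamma=w\alpha_0\prod_j(\bar\lambda_j/\lambda_j)^{\sigma'_j}\prod_i(\bar\pi_i/\pi_i)^{v_i},
\]
with $w$ a root of unity and $\sigma'_j,v_i\in\{0,1\}$. Writing $T:=a\cdot\sigma'+b\cdot v-c$, we get
\[
\gamma/\alpha\equiv w\zeta^T\pmod{M_0},\qquad\gamma/\alpha\equiv w(-1)^{\sigma'_j}\pmod{M_j}\quad(j\geq1).
\]
If $w=1$, $\sigma'=\sigma$ and $T=0$, then $(\gamma,0)\in u\nu+N$.

Conversely, suppose that $(\gamma,0)\in u\nu+N$. Then $\gamma/\alpha$ is congruent modulo $M$ to a rational integer in $u+m\Z$. Dividing by the conjugate gives $w^2\zeta^{2T}\equiv1\pmod{M_0}$. Since $\zeta-1=-2p_0^2\delta/\rho$, we get $w^2\equiv1\pmod{p_0^2}$, so $w=\pm1$. Furthermore,
\[
k+4\leq\ord_{p_0}(\zeta^{2T}-1)=\ord_{p_0}(\zeta-1)+\ord_{p_0}(2T)\leq4+\ord_{p_0}T,
\]
where $\ord_{p_0}p_0=1$. As $-p_0^k<T<p_0^k$, we conclude that $T=0$. If all $a_j$ vanish, this is the desired equation. If $m\not\equiv2\pmod4$, then the congruence for $u$ at $p_0$ forces $w=1$, and the other congruences force $\sigma'=\sigma$.
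\end{proof}

\begin{remark}
Let $m\not\equiv2\pmod4$ and $l\geq1$. Take $n=l-1$, $c=l$, and all $a_j=b_i=1$. Then exactly one of the $2^l$ tests fails. Dilating $X$ permutes the tests transitively, so any prescribed one of them can be the only failure.
\end{remark}

\begin{poc}
The first assertion of (2) follows from Corollary \ref{LG}, since a quadratic field ramified only at primes congruent to $1$ modulo $4$ is real.

For the upper bounds, scale so that $\n=\Z$. The data $\nu$, $m$ and $\Delta$ can be computed in polynomial time, and a proposed factorization of $\Delta$ can be verified in polynomial time \cite{AKS}. By Remark \ref{finite} and Corollary \ref{overQ}, $H$ is almost universal if and only if it passes two families of tests. Those of the first family are indexed by pairs $(p,s)$ and express local universality. Those of the second are indexed by the pairs $(u,t)$ of the corollary. Every index has polynomial length; for $t$ this is where the bound $C\log_2\Delta$ is needed.

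Each test that is passed has a certificate of polynomial length which can be checked in polynomial time. By Remark \ref{finite}, for $(p,s)$ we may take an approximate representation of $s$. For $(u,t)$ we take either two approximate local representations with sign $-1$, or a vector of $u\nu+N$ representing $t$. Quantifying universally over the factorization and the index, and existentially over the certificate, places the problem in $\Pi_2^p$. If $m$ is fixed, then there are only polynomially many tests. One can then guess the factorization, a quadratic nonresidue for each odd $p\mid\Delta$, and all the certificates. So the problem lies in NP.

For the lower bounds we use Lemma \ref{encode}. With all $a_j=0$, statement \eqref{SS} is the NP-complete subset sum problem. This treats each fixed $m$ with a prime divisor not congruent to $1$ modulo $4$. In general \eqref{SS} is $\Pi_2^p$-complete, being the complement of the generalized subset sum problem of \cite{BKLPR}. For it we take $m=4p_1\cdots p_l$, with the $p_j$ among the first $2l$ odd primes. The prime divisors of $\Delta$ divide $2mP$, so they are known. It remains to find the elements in \eqref{cong} in expected polynomial time.

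Each of them is to lie in a prescribed invertible residue class modulo $M':=\lcm(2,M)$ in the fixed field $E$. We use two facts, with constants depending only on $E$. First, for any modulus $q\geq2$, the $L$-functions of the ray class characters modulo $q$ have altogether at most one real zero $\beta>1-c_1/\log q$, and it belongs to a real character. Second, for $x\geq q^{c_2}$, each ray class modulo $q$ contains
\[
\gg q^{-2}\big(\mathrm{Li}(x)-\mathrm{Li}(x^\beta)\big)
\]
prime ideals of norm at most $x$, where the term with $\beta$ is omitted if there is no such zero. For both facts see \cite[Theorem 1.4]{TZ} and the discussion preceding it.

Suppose that $x$ is at least a sufficiently large fixed power of $M'$, and that $1-\beta\gg1/\log x$ for the modulus $M'$ if $\beta$ exists. The prime ideals of degree two, and those above the primes already chosen, are negligible in number. So each prescribed residue class contains $\gg x/(M^2\log x)$ acceptable elements of norm at most $x$. They lie among the $O(x/M^2)$ elements of the class in a suitable box. Random sampling with a deterministic primality test finds one in $O(\log x)$ expected trials.

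For fixed $m$, only finitely many real characters have conductor supported on the primes dividing $2m$. So the condition on $\beta$ always holds. For $m=4p_1\cdots p_l$, split the first $2l$ odd primes into two sets of size $l$, giving moduli $M^{(1)}$ and $M^{(2)}$. Let $x$ be a large fixed power of their product. At most one character modulo $M^{(1)}M^{(2)}$ has an exceptional zero. If its conductor divides both moduli, then it is ramified only above $2$, and so belongs to a fixed finite set. Hence the condition on $\beta$ holds for at least one of the two moduli. We run both searches in parallel and use whichever ends first. The output is always correct by Lemma \ref{encode}, and the expected running time is polynomial.
\end{poc}

\end{document}
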